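# A short proof that integer programs with bounded subdeterminants and two nonzeros per row are tractable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiorini, Joret, Weltge and Yuditsky proved that integer programs with bounded subdeterminants and at most two nonzeros per row, or per column, can be solved in strongly polynomial time. The core of their proof is an algorithm for the weighted stable set problem in graphs without $k+1$ disjoint odd cycles, based on the graph minor structure theorem. We give a short proof that uses no graph minor theory and no topology. We solve the odd cycle relaxation and show that, unless its value is already exact, some odd cycle in the support of the dual solution has only $O(k)$ edges missed by an optimal stable set. We guess these edges, delete the cycle, and recurse. The running time is $n^{O(k^2)}$.

## 1. Introduction

An integer matrix is *totally $\Delta$-modular* if all its square submatrices have determinant at most $\Delta$ in absolute value. For $A\in\mathbb Z^{m\times n}$, $b\in\mathbb Z^m$ and $w\in\mathbb Z^n$, consider

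$$\max\{w^\top x : Ax\le b,\ x\in\mathbb Z^n\}. \tag{IP}$$

We give a new proof of the main theorem of Fiorini, Joret, Weltge and Yuditsky [8].

**Theorem 1.** *For every integer $\Delta\ge0$ there is a strongly polynomial algorithm for (IP) when $A$ is totally $\Delta$-modular and has at most two nonzero entries in each row, or at most two in each column.*

Let $\operatorname{ocp}(G)$ be the maximum number of vertex-disjoint odd cycles in a graph $G$. The difficult part of Theorem 1 is the stable set problem in graphs of bounded $\operatorname{ocp}$. We solve it with an explicit time bound.

**Theorem 2.** *Let $k\ge1$. A maximum weight stable set in an $n$-vertex graph $G$ with $\operatorname{ocp}(G)\le k$ can be found deterministically with $n^{O(k^2)}$ arithmetic operations on numbers of polynomial size.*

Rounding to an integer, which [8] also uses, counts as an arithmetic operation.

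### Previous work

Bock, Faenza, Moldenhauer and Ruiz-Vargas [3] gave an approximation scheme for stable set in graphs of bounded $\operatorname{ocp}$. Artmann, Weismantel and Zenklusen [2] solved (IP) for $\Delta=2$, which covers $\operatorname{ocp}(G)\le 1$. Conforti, Fiorini, Huynh, Joret and Weltge [5] handled graphs of bounded $\operatorname{ocp}$ and bounded genus. Their result was recently extended, with a simpler analysis, by Fiorini, Kober and McFarland [9].

To my knowledge, the only previous proof of the general case is that of [8]; the extensions in [4, 13] build on it. That proof uses:

- Reed's theorem on Escher walls and a theorem on odd clique minors;
- the Robertson–Seymour structure theorem and refinements of it;
- an Erdős–Pósa theorem on surfaces;
- minimum cost circulations in a given homology class;
- a dynamic program over a surface with vortices.

Its running time is $n^{c(k)}$, where $c(k)$ is an enormous constant coming from the structure theorem.

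### What is new

Section 2 replaces all of this machinery (Sections 4–7 of [8]) by three elementary lemmas and a two-step recursive algorithm. The key statement is Lemma 5. The proof also gives new explicit bounds: $n^{O(k^2)}$ in Theorem 2, and $(m+n)^{O(\log^2\Delta)}$ in the row case of Theorem 1 for $\Delta\ge2$. It does not give a fixed-parameter algorithm.

Section 3 derives Theorem 1 from Theorem 2. It follows the outline of the reductions in [8], with shorter arguments, and is proved in full. No result of [8] is assumed.

Several ideas have precedents. Measuring a stable set by the edges it misses comes from [5], and deleting shortest odd cycles is used in [3]. Finding a member of a dual packing that meets an optimal solution only a few times is the idea behind Karger's minimum cut algorithm [12]. Our rounding combines a symmetric metric with a potential, in the spirit of the directed semimetrics of [1].

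### Results used

Besides basic linear programming, we use five classical results. Theorem 2 needs only the first two. The other three are also used in [8].

**(A) Ellipsoid method** [11, §6.5]. Suppose a nonempty polytope in $\mathbb R^n$ is defined by a system of rational inequalities of polynomial encoding size, and that a violated inequality of the system, if there is one, can be found in polynomial time. Then in polynomial time one can maximize a linear function over the polytope and find an optimal dual solution with at most $n$ nonzero multipliers.

**(B) Frank–Tardos** [10]. Given $w\in\mathbb Q^n$ and a positive integer $N$, one can compute in strongly polynomial time a vector $\bar w\in\mathbb Z^n$ of encoding size $\operatorname{poly}(n,\log N)$ such that $\operatorname{sign}(w^\top v)=\operatorname{sign}(\bar w^\top v)$ for all $v\in\mathbb Z^n$ with $\|v\|_1<N$. Here the number of operations is $\operatorname{poly}(n,\log N)$.

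**(C) Tardos** [16]. The linear program $\max\{w^\top x:Ax\le b\}$ can be solved with a number of arithmetic operations polynomial in the encoding size of $A$ alone, on numbers of size polynomial in the input.

**(D) Proximity** [6]. Let $A$ be totally $\Delta$-modular with $\Delta\geq 1$. If (IP) is feasible and $x^*$ is optimal for its linear relaxation, then (IP) has an optimal solution $z$ with $\|z-x^*\|_\infty\le n\Delta$.

**(E) Edmonds–Johnson** [7], [15, Chapter 36]. If $M$ has entries in $\{0,\pm1\}$ and at most two nonzeros per column, then $\max\{w^\top x: a\le Mx\le b,\ \ell\le x\le u,\ x\text{ integral}\}$ can be solved in polynomial time.

## 2. Stable sets

Throughout this section, $G=(V,E)$ is a graph with $\operatorname{ocp}(G)\le k$ and weights $w\in\mathbb Q^V$. Let $\alpha(G)$ be the maximum weight of a stable set, and put

$$\gamma=8(4k+1).$$

The *odd cycle relaxation* $P(G)$ consists of all $x\in\mathbb R^V$ satisfying

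$$
\begin{aligned}
0\le x_v&\le 1 &&\text{for every vertex } v,\\
x_u+x_v&\le1 &&\text{for every edge } uv,\\
2\sum_{v\in V(C)}x_v&\le |C|-1 &&\text{for every odd cycle } C.
\end{aligned}
$$

It contains the incidence vector of every stable set. Given $x$, define the *length* of an edge $uv$ as

$$y_{uv}=1-x_u-x_v.$$

The edge inequalities say that lengths are nonnegative. The odd cycle inequalities say that every odd cycle has length at least $1$.

An edge is *slack* for a stable set $S$ if neither of its ends is in $S$. The number of slack edges on a cycle $C$ is

$$s_C(S)=|C|-2|S\cap V(C)|.$$

Our first goal is to round any $x\in P(G)$ to a random stable set in which each edge $e$ is slack with probability at most $\gamma y_e$. This rounding is used only in the analysis.

### 2.1 Alternating functions

Given edge lengths $y\ge0$, call a function $f:V\to[-\frac18,\frac18]$ *alternating* if

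$$|f(u)+f(v)|\le y_{uv}\qquad\text{for every edge }uv.$$

For $\rho\ge0$, let $[a]_\rho=\max(-\rho,\min(a,\rho))$ be the truncation of $a$ to $[-\rho,\rho]$. Truncation is odd in $a$, and $\max$ and $\min$ are $1$-Lipschitz in the maximum norm. Therefore

$$\big|[a]_\rho+[a']_{\rho'}\big|\le\max\big(|a+a'|,\ |\rho-\rho'|\big). \tag{1}$$

**Lemma 3.** *Suppose that $\operatorname{ocp}(G)\le k$, that $y\ge0$, and that every odd cycle has length at least $1$. Then there is a family of at most $4k+1$ alternating functions such that every vertex $v$ has $|f(v)|=\frac18$ for some $f$ in the family.*

*Proof.* We use induction on $k\ge 0$. If $G$ is bipartite, take the single function equal to $\frac18$ on one side and $-\frac18$ on the other.

Otherwise, let $C$ be an odd cycle of minimum length $L\ge1$. Every odd closed walk contains an odd cycle, so it has length at least $L$. All distances below are measured in $G$ with the lengths $y$.

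*Vertices near $C$.* View $C$ as a circle of circumference $L$ and cut it into four arcs of length $L/4$. From each arc that contains a vertex, choose one and call it a *root*. Every vertex of $C$ is within distance $L/4$ of a root.

Fix a root $r$. For $v$ in the component containing $C$, let $d_0(v)$ and $d_1(v)$ be the minimum lengths of $r$–$v$ walks with an even and an odd number of edges, respectively. Both exist because the component is not bipartite. Define

$$g_r(v)=\Big[\tfrac12\big(d_1(v)-d_0(v)\big)\Big]_{1/8},$$

and let $g_r=0$ on the other components. For an edge $uv$ in the component of $C$, extending walks by that edge gives

$$|d_1(u)-d_0(v)|\le y_{uv}\qquad\text{and}\qquad|d_1(v)-d_0(u)|\le y_{uv}.$$

Together with (1), this shows that $g_r$ is alternating.

An even and an odd $r$–$v$ walk together form an odd closed walk, so $d_0(v)+d_1(v)\ge L$. Since $\min(d_0(v),d_1(v))=\operatorname{dist}(r,v)$, we get

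$$\tfrac12|d_1(v)-d_0(v)|\ge \tfrac L2-\operatorname{dist}(r,v).$$

If $\operatorname{dist}(v,V(C))\le\frac18$, then some root $r$ has $\operatorname{dist}(r,v)\le \frac L4+\frac18$. For this root the right-hand side is at least $\frac L4-\frac18\ge\frac18$, so $|g_r(v)|=\frac18$.

*Vertices far from $C$.* Since $\operatorname{ocp}(G-V(C))\le k-1$, induction gives a family of at most $4k-3$ functions for $G-V(C)$. Put

$$\rho(v)=\min\big(\operatorname{dist}(v,V(C)),\tfrac18\big),$$

so that $|\rho(u)-\rho(v)|\le y_{uv}$ for every edge $uv$. For each $f$ in the family, define $\tilde f=0$ on $V(C)$ and $\tilde f(v)=[f(v)]_{\rho(v)}$ elsewhere.

Each $\tilde f$ is alternating on $G$. For an edge with no end on $C$, this follows from (1). For an edge $uv$ with $u\in V(C)$, we have $|\tilde f(u)+\tilde f(v)|\le\rho(v)\le y_{uv}$.

Finally, $\tilde f(v)=f(v)$ whenever $\operatorname{dist}(v,V(C))>\frac18$. So the functions $\tilde f$ and the at most four functions $g_r$ form the required family. ∎

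### 2.2 Rounding

**Lemma 4.** *Let $x\in P(G)$, with edge lengths $y$. There is a random stable set $S$ that contains every vertex with $x_v=1$, contains no vertex with $x_v=0$, and satisfies*

$$\Pr[e\text{ is slack for }S]\le\gamma\, y_e\qquad\text{for every edge }e.$$

*Proof.* Let $f_1,\dots,f_q$, with $q\le4k+1$, be the functions from Lemma 3. Choose $t_1,\dots,t_q$ independently and uniformly from $[-1,1]$, and put

$$p(v)=x_v+\frac1q\sum_{i=1}^q t_if_i(v),\qquad S=\{v: p(v)>\tfrac12\}.$$

Since $|p(v)-x_v|\le\frac18$, the claims about vertices with $x_v\in\{0,1\}$ hold.

Let $uv$ be an edge. As $x_u+x_v=1-y_{uv}$ and every $f_i$ is alternating,

$$1-2y_{uv}\le p(u)+p(v)\le1.$$

The upper bound shows that $S$ is stable. If $uv$ is slack, then $p(u),p(v)\le\frac12$, and the lower bound gives

$$p(u)\in\big[\tfrac12-2y_{uv},\ \tfrac12\big]. \tag{2}$$

Choose $i$ with $|f_i(u)|=\frac18$, and condition on all $t_j$ with $j\ne i$. Then $p(u)$ is uniform on an interval of length $1/(4q)$. Hence (2) has probability at most $8q\,y_{uv}\le\gamma y_{uv}$. ∎

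### 2.3 An odd cycle with few slack edges

Let $\mathrm{LP}=\max\{w^\top x:x\in P(G)\}$. Fix an optimal dual solution. Let $\lambda_C\ge0$ be its multiplier for the inequality of the odd cycle $C$, and let $\mathcal C=\{C:\lambda_C>0\}$.

**Lemma 5.** *If $\mathcal C=\varnothing$, then $\alpha(G)=\mathrm{LP}$. Otherwise, for every maximum weight stable set $S^*$, some cycle $C\in\mathcal C$ has $s_C(S^*)\le\gamma$.*

*Proof.* Write the inequalities of $P(G)$ as $a_i^\top x\le\beta_i$, with dual multipliers $\mu_i\ge0$. We have $\sum_i\mu_ia_i=w$ and $\sum_i\mu_i\beta_i=\mathrm{LP}$. Hence every vector $x$ satisfies

$$\mathrm{LP}-w^\top x=\sum_i\mu_i(\beta_i-a_i^\top x).$$

For the incidence vector of a stable set $S$, this reads

$$\mathrm{LP}-w(S)=D(S)+\sum_{C\in\mathcal C}\lambda_C\big(s_C(S)-1\big), \tag{3}$$

where $D(S)\ge0$ is the contribution of the bounds and the edge inequalities.

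Now let $x$ be an optimal point of $P(G)$, and let $S$ be the random stable set from Lemma 4. By complementary slackness, every inequality with a positive multiplier is tight at $x$. This has two consequences.

- By Lemma 4, a bound or edge inequality that is tight at $x$ is almost surely tight at $S$. So $D(S)=0$ almost surely.
- Every $C\in\mathcal C$ has length exactly $1$. So $\mathbb E[s_C(S)]\le\gamma$.

Apply (3) to $S^*$ and to $S$, and use $w(S)\le w(S^*)$:

$$\sum_{C\in\mathcal C}\lambda_C\big(s_C(S^*)-1\big)\ \le\ \mathrm{LP}-w(S^*)\ \le\ \mathbb E\big[\mathrm{LP}-w(S)\big]\ \le\ \sum_{C\in\mathcal C}\lambda_C(\gamma-1).$$

If $\mathcal C=\varnothing$, both outer sums vanish and $w(S^*)=\mathrm{LP}$. Otherwise, comparing the outer sums gives a cycle $C\in\mathcal C$ with $s_C(S^*)\le\gamma$. ∎

### 2.4 The algorithm

*Proof of Theorem 2.* By (B) with $N=n+1$, we may assume that $w$ has encoding size polynomial in $n$. The following procedure computes $\alpha(G)$. The graph with no vertices has value $0$, and $N_G(T)$ denotes the set of neighbors of $T$.

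> 1. Compute $\mathrm{LP}$ and an optimal dual solution with $|\mathcal C|\le n$. If $\mathcal C=\varnothing$, return $\mathrm{LP}$.
> 2. Otherwise, consider every $C\in\mathcal C$ and every $T\subseteq V(C)$ that is stable in $G$ and has $s_C(T)\le\gamma$. Recursively compute
> $$w(T)+\alpha\big(G-(V(C)\cup N_G(T))\big),$$
> and return the largest of these values.

*Correctness.* A value returned in Step 1 is correct by Lemma 5. Every value considered in Step 2 is the weight of a stable set of $G$. Let $S^*$ be optimal and let $C$ be the cycle given by Lemma 5. Then the pair $C$, $T=S^*\cap V(C)$ is considered, and its value is at least $w(S^*)$.

*Running time.* Step 1 takes polynomial time by (A). The separation routine is standard [11, §9.1]. First check the bounds and edge inequalities. Then find an odd cycle of minimum $y$-length, using shortest paths in the bipartite double cover of $G$.

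In Step 2, the set $T$ is determined by its slack edges on $C$. Indeed, there is at least one slack edge because $C$ is odd, both its ends are outside $T$, and membership in $T$ changes exactly across the non-slack edges. So each cycle gives at most $n^\gamma$ sets $T$, and we list them by trying all sets of at most $\gamma$ edges.

Each call therefore makes at most $n^{\gamma+1}$ recursive calls. The cycles deleted along a branch of the recursion are disjoint odd cycles of $G$, so the depth is at most $k$. The total time is $n^{O(k^2)}$.

To find an optimal set, pick a vertex $v$. If $\alpha(G-v)=\alpha(G)$, delete $v$. Otherwise, put $v$ in the solution and delete it together with its neighbors. Repeat until no vertex remains. ∎

## 3. Integer programs

We now prove Theorem 1. We may assume $\Delta\ge2$. Put $k=\lfloor\log_2\Delta\rfloor$ and $R=n\Delta+1$. All entries of $A$ have absolute value at most $\Delta$.

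### 3.1 Preprocessing for both cases

**Making the numbers small.** Solve the linear relaxation by (C). If it is infeasible, so is (IP). If it is unbounded, it has an integral improving ray, so (IP) is infeasible or unbounded. We decide which by running the algorithm with $w=0$.

Otherwise, translate by an integer vector so that an optimal solution of the relaxation lies in $[0,1)^n$. Then $b_i\ge-n\Delta$ for all $i$. By (D), it suffices to solve

$$\max\{w^\top x: Ax\le b,\ x\in[-R,R]^n\cap\mathbb Z^n\}. \tag{4}$$

Replacing each $b_i$ by $\min(b_i,n\Delta R)$ does not change the feasible set of (4). Replacing $w$ by the vector from (B), with $N=2nR+1$, does not change the optimal solutions.

Now (4) has encoding size polynomial in $m$, $n$ and $\log\Delta$. Any polynomial-time algorithm for (4) therefore gives a strongly polynomial algorithm for (IP).

**Locating large entries.** Call an entry of $A$ *large* if its absolute value is at least $2$. Start with $J=\varnothing$. While some row has a large entry and is zero in all columns of $J$, add the column of that entry to $J$.

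The rows and columns selected in this way form a triangular matrix with large diagonal entries, so $2^{|J|}\le\Delta$. Thus

$$|J|\le k,\quad\text{and every row with a large entry has a nonzero in a column of }J. \tag{5}$$

### 3.2 Two nonzeros per column

By (5), at most $2k$ rows contain a large entry. For each such row $i$ and each nonzero integer $a\in[-\Delta,\Delta]$, guess an integer $\sigma_{i,a}\in[-nR,nR]$, subject to $\sum_a a\,\sigma_{i,a}\le b_i$. Replace row $i$ by the equations

$$\sum_{j:\,A_{ij}=a}x_j=\sigma_{i,a}\qquad(0<|a|\le\Delta).$$

There are at most $(2nR+1)^{4k\Delta}$ guesses, and the feasible set of (4) is the union of the resulting feasible sets. In each new system, every column still has at most two nonzeros, and all of them are $\pm1$. So (E) solves each subproblem in polynomial time. This proves the column case.

### 3.3 Two nonzeros per row

Enumerate the at most $(2R+1)^k$ assignments to the variables in $J$. By (5), after substitution every row that had a large entry involves at most one variable. Check the rows with no variable, and round the rows with one variable to integer bounds. Each remaining subproblem has the form

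$$\max\{w^\top x: Bx\le b',\ \ell\le x\le u,\ x\text{ integral}\}. \tag{6}$$

Here all data are integral, $w$ is restricted to the remaining variables, and $B$ is a submatrix of $A$ with exactly two nonzeros per row, each $\pm1$. Below, a *constraint* $a^\top x\le\beta$ means a row or a bound of (6).

If the relaxation of (6) is infeasible, discard the subproblem. Otherwise, compute an optimal vertex $x^*$ of the relaxation. The next lemma is a form of the Nemhauser–Trotter theorem [14]; a version of it also appears in [8].

**Lemma 6.** *The vertex $x^*$ is half-integral. If (6) is feasible, it has an optimal solution $z'$ with $\|z'-x^*\|_\infty\le\frac12$.*

*Proof.* Put $g_j=\sin(2\pi x_j^*)$. The function $t\mapsto\sin(2\pi t)$ is odd and has period $1$, so $a^\top g=0$ for every constraint that is tight at $x^*$. Since $x^*$ is a vertex, $g=0$. Hence $x^*$ is half-integral.

Let $z$ be optimal for (6), and put $\delta=z-x^*$. Let $h_j=0$ if $x^*_j$ is an integer, and $h_j=\frac12\operatorname{sign}(\delta_j)$ otherwise. Then $z'=x^*+h$ is integral. For every constraint we have $a^\top h\in\{0,\pm\frac12,\pm1\}$. Moreover,

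$$a^\top h=1\ \Rightarrow\ a^\top\delta\ge1,\qquad a^\top h=-1\ \Rightarrow\ a^\top\delta\le-1, \tag{7}$$

because whenever $h_j\ne0$, the number $\delta_j$ has the same sign as $h_j$ and $|\delta_j|\ge\frac12$.

*The point $z'$ is feasible.* If $a^\top h\le\frac12$, then the integer $a^\top z'$ is at most $\beta+\frac12$, and hence at most $\beta$. If $a^\top h=1$, then (7) gives $a^\top z'\le a^\top z\le\beta$.

*The point $z'$ is optimal.* Consider a constraint that is tight at $x^*$. Then $a^\top\delta\le0$. Also $a^\top h=a^\top z'-\beta$ is a nonpositive integer, so it equals $0$ or $-1$. In both cases $a^\top\delta\le a^\top h$, using (7) in the second. Thus $a^\top(z-z')\le0$.

It follows that $x^*+\varepsilon(z-z')$ is feasible for the relaxation when $\varepsilon>0$ is small. The optimality of $x^*$ gives $w^\top z\le w^\top z'$. ∎

Let $H=\{j:x_j^*\notin\mathbb Z\}$. By Lemma 6, it suffices to optimize over the integer points $x^*+h$ with $h_j=\pm\frac12$ for $j\in H$ and $h_j=0$ otherwise.

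Such a point violates a constraint exactly when $a^\top x^*+a^\top h\ge\beta+1$, that is, when the constraint is tight at $x^*$ and $a^\top h=1$. So the only constraints that matter are the rows

$$a_ix_i+a_jx_j\le\beta$$

that are tight at $x^*$ and have $i,j\in H$. Call these rows *active*. Each active row forbids exactly the choice $(h_i,h_j)=(a_i/2,\,a_j/2)$.

**The graph.** Build a graph $G$, starting from the vertex set $H$. For each active row $r$ and each of its two variables $i$, define a vertex $v_{r,i}$ as follows.

- If $a_i=1$, let $v_{r,i}=i$.
- If $a_i=-1$, let $v_{r,i}$ be a new vertex, joined to $i$ by an edge that we call a *link*.

For each active row $r$ with variables $i,j$, add the edge $v_{r,i}v_{r,j}$. Parallel edges play no role for stable sets or for $\operatorname{ocp}$.

The choices of $h$ correspond bijectively to the vertex sets $S$ containing exactly one end of each link, by the rule that $i\in H$ lies in $S$ if and only if $h_i=\frac12$. Under this correspondence, $v_{r,i}\in S$ if and only if $h_i=a_i/2$. Hence $x^*+h$ is feasible if and only if $S$ is stable. Also,

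$$w^\top h=w(S\cap H)-\tfrac12w(H).$$

Give each $i\in H$ weight $w_i$ and each new vertex weight $0$. Then, for every link, add $W=1+\sum_{i\in H}|w_i|$ to the weights of both its ends. A stable set $S$ now has weight

$$w(S\cap H)+W\cdot(\text{number of links met by }S).$$

By the choice of $W$, a maximum weight stable set meets as many links as possible. If it meets all of them, it gives an optimal solution of (6). If it does not, (6) is infeasible.

**Lemma 7.** $\operatorname{ocp}(G)\le k$.

*Proof.* Let $K$ be the multigraph on $H$ with one edge $ij$ for each active row with variables $i,j$. Then $G$ is a subdivision of $K$. A row becomes a path with one or three edges if $a_i=a_j$, and a path with two edges otherwise. So disjoint odd cycles of $G$ give disjoint cycles of $K$, possibly of length two, each containing an odd number of rows with $a_i=a_j$.

Consider one such cycle, with $t$ rows and $t$ variables. The determinant of the corresponding submatrix of $B$ has exactly two nonzero terms, each $\pm1$. Their product is

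$$(-1)^{t-1}\prod_{\text{rows}}a_ia_j=-\prod_{\text{rows}}(-a_ia_j)=1.$$

The two terms are therefore equal, and the determinant is $\pm2$.

Disjoint cycles give a block diagonal submatrix of $B$, and hence of $A$. Thus $2^{\operatorname{ocp}(G)}\le\Delta$. ∎

The graph $G$ has at most $n+2m$ vertices. By Lemma 7 and Theorem 2, each subproblem (6) is solved in time $(m+n)^{O(k^2)}$. There are at most $(2R+1)^k$ subproblems, so the whole algorithm uses $(m+n)^{O(\log^2\Delta)}$ arithmetic operations. This proves the row case and completes the proof of Theorem 1. ∎
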